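# Long-Range Twisted Order in a One-Dimensional Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair tunnelling frustrates the phase coherence of lattice bosons. In one dimension, mean-field theory with real order parameters then gives staggered ground states, while DMRG gives a twisted superfluid. We prove that twisted order occurs in the exact quantum chain, allowing for nearest-neighbour interactions and density-dependent tunnelling. At large filling, every ground state has alternating bond currents with long-range order, uniformly in the chain length. Classically each bond twists independently, so the order is created by zero-point motion. We obtain the twist angle and its threshold in closed form, and show that pair tunnelling may be the weakest of the non-standard terms.

## I. Introduction

Interactions between atoms in neighbouring wells of an optical lattice add three terms to the Bose-Hubbard model: an inter-site interaction $V$, a density-dependent tunnelling $T$ and a pair tunnelling $P$ [1]. For $P>0$, single atoms and pairs favour different relative phases. This can break time-reversal symmetry, as found for a double well [2] and, by cluster mean-field theory, for the honeycomb lattice [3].

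For the chain, Lühmann used DMRG to find a twisted superfluid, whose phase difference alternates from bond to bond [4]. Johnstone, Westerberg, Duncan and Öhberg included all three terms in a ten-site Gutzwiller calculation [5]. They found staggered phases and suggested that these signal twisted order, which their real order parameters could not test. We know of no proof that the quantum chain has this order.

The classical minima are exponentially degenerate, so the alternation must come from order by disorder [6]. Rigorous results on that mechanism at large spin use reflection positivity and thermal ordering in two or three dimensions [7]. Quantum Pirogov-Sinai theory perturbs a gapped classical model [8], whereas our harmonic spectrum contains phonons. The recent approach of Yin and Lucas allows gapless systems, but needs a classical Peierls condition with a macroscopic energy barrier [9]. Here a domain wall has no classical energy at all.

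In this work we prove long-range twisted order at large filling, throughout the region (4) below. We first show that zero-point motion gives each domain wall a positive energy in the full quantum chain, with no error proportional to its length. We then use a space-time contour expansion that does not need positive weights.

Sec. II defines the model, and Sec. III bounds the energy of domain walls. Sec. IV compares staggered and twisted states. The main theorem and its consequences are in Sec. V.

## II. Bose-Hubbard model

Take $L$ sites with open ends. Bond $j$ joins sites $j$ and $j+1$, and carries Hermitian operators defined by
$$K_j+iI_j=2b_j^\dagger b_{j+1},\qquad N_j=n_j+n_{j+1},\qquad D_j=n_j-n_{j+1}.$$
They satisfy $K_j^2+I_j^2+D_j^2=N_j(N_j+2)$. We call $I_j$ the bond current. The Hamiltonian of Ref. [5], with $V$ counted once per bond, is $H=\sum_{j=1}^{L-1}h_j$, where
$$
\begin{aligned}
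h_j={}&-JK_j+Vn_jn_{j+1}+\big(Pb_j^{\dagger2}b_{j+1}^2+Tb_j^\dagger N_jb_{j+1}+\text{h.c.}\big)\\
&+\frac12\sum_{i=j,j+1}\Big[\frac U2n_i(n_i-1)-\mu n_i\Big].
\end{aligned}\tag{1}
$$
The end sites carry half the on-site energy; Sec. V C treats the other convention. Ground states are taken in the full Fock space, and $E$ denotes their energy.

The pair term equals $P(K_j^2-2n_jn_{j+1}-N_j)$ and the density-dependent term equals $TK_j(N_j-1)$. Completing squares and dropping a constant gives
$$h_j=PG_j^2+AD_j^2+BM_j^2,\qquad M_j=N_j-2\rho,\qquad G_j=K_j-2\rho\gamma-tM_j,\tag{2}$$
with
$$
\begin{gathered}
A=\frac{U-2V+4P}{8},\qquad B=\frac{U+2V-4P}{8}-\frac{T^2}{4P},\qquad t=-\frac{T}{2P},\\
\rho=\frac{2\mu+U+4P-2T(J+T)/P}{16B},\qquad \gamma=\frac{J+T-2T\rho}{4P\rho}.
\end{gathered}\tag{3}
$$
We use $(\rho,\gamma)$ in place of $(\mu,J)$ and assume
$$P,A,B>0,\qquad |\gamma|<1,\qquad \gamma\ne t.\tag{4}$$
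Throughout, $(U,V,T,P,\gamma)$ lies in a compact subset of this region and $\rho$ is a sufficiently large real number. Positive constants $c,C$ may depend on the compact set, but not on $\rho$ or $L$.

Define $\theta\in(0,\pi)$ and the staggered current by
$$\cos\theta=\gamma,\qquad x_j=\frac{(-1)^jI_j}{2\rho\sin\theta}.$$
If the $b_j$ are replaced by numbers $\alpha_j$, Eq. (2) vanishes exactly when
$$|\alpha_j|^2=\rho,\qquad \bar\alpha_j\alpha_{j+1}=\rho e^{i\theta_j},\qquad \theta_j=(-1)^j\sigma_j\theta,\quad\sigma_j=\pm1.\tag{5}$$
Then $x_j=\sigma_j$, and all $2^{L-1}$ sign patterns are degenerate. A *wall* is a pair of adjacent bonds with opposite $\sigma_j$.

We need three elementary estimates. First, consider a polynomial of degree $k$, with bounded coefficients, in $\rho$ and the bilinears $b_i^\dagger b_l$ of a bounded interval $S$. At fixed atom number $N_S$ its norm is at most $C(N_S+\rho)^k$, and
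$$(N_S+\rho)^2\le C\Big(\rho^2+\sum_{j\subset S}h_j\Big).\tag{6}$$
Commuting with a bilinear does not raise the degree.

Second,
$$(|x_j|-1)^2\le C(h_j+1)/\rho^2.\tag{7}$$
For $N_j>4\rho$ this follows from $|I_j|\le N_j\le2M_j$. For $N_j\le4\rho$ it follows from $\big||x|-1\big|\le|x^2-1|$ and
$$I_j^2-4\rho^2\sin^2\theta=(N_j+2\rho)M_j+2N_j-(K_j+2\rho\gamma)(G_j+tM_j)-D_j^2.$$

Third, let $Z$ be a polynomial of degree two as above. Let $F$ be a fixed polynomial in operators $u(x_j)$ on disjoint bonds of $S$, where each $u$ is smooth and $u'$ has compact support. At fixed $N_S$,
$$\|[F,[F,Z]]\|\le C(N_S+\rho)^2/\rho^2.\tag{8}$$
Indeed, writing $u'(x)=\int g(k)e^{ikx}dk$ gives
$$[u(x),Z]=\int dk\,g(k)\int_0^1ds\,e^{iskx}[x,Z]e^{i(1-s)kx}.$$
The $x_j$ involved commute. Two uses of this formula and the Leibniz rule therefore reduce (8) to the bound on $[x_i,[x_j,Z]]$.

We apply (8) to the IMS localisation formula [10],
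$$\sum_\eta\chi_\eta Z\chi_\eta=Z-\frac12\sum_\eta[\chi_\eta,[\chi_\eta,Z]],\qquad \sum_\eta\chi_\eta^2=1.\tag{9}$$
For this purpose we fix smooth $\chi_\pm\ge0$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(x)=0$ for $\pm x\le-\frac12$.

## III. Pinned chains and zero-point energy

To compare sign patterns, give each bond a label $\sigma_j\in\{1,-1,0\}$ and set
$$h_j^\sigma=h_j+|\sigma_j|\rho^{3/2}(x_j-\sigma_j)^2.$$
We call $H^\sigma=\sum_jh_j^\sigma$ a *pinned chain*, with ground energy $E(\sigma)$. Erasing a label cannot raise this energy. Reversing all labels leaves it unchanged, by complex conjugation.

We also allow one bond $i$ to have weight $\lambda\in[0,1]$. The Hamiltonian is then $\sum_j\lambda_jh_j^\sigma$, with $\lambda_i=\lambda$ and all other $\lambda_j=1$, and its lowest energy is $E(\sigma;\lambda)$.

### A. Cutting and gluing

**Lemma 1.** *For every pinned chain and every set $Y$ of bonds,*
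$$0\le E(\sigma;\lambda)-E(\sigma;0)\le C\sqrt\lambda\,\rho,\tag{10}$$
$$\sum_{j\in Y}h_j^\sigma\le H^\sigma-E(\sigma)+C\rho|Y|.\tag{11}$$

*Proof.* Choose amplitudes (5) that agree with the non-zero labels. For neighbouring sites write $\beta=b-\alpha$ and $\beta'=b'-\alpha'$. Since $b^\dagger b'-\bar\alpha\alpha'=\beta^\dagger b'+\bar\alpha\beta'$, any state that factorises across their bond obeys
$$\langle h^\sigma\rangle\le C\big[\langle\beta^\dagger\beta+1\rangle\langle n'+1\rangle+\rho\langle\beta'^\dagger\beta'+1\rangle+\langle(n-\rho)^2\rangle+\langle(n'-\rho)^2\rangle\big].\tag{12}$$
In particular, coherent states cost at most $C\rho$ per bond.

*Fixing the phase at an end.* Take a state of a chain with last site $k\ge2$, and put $e=\langle h^\sigma_{k-1}\rangle$ and $b_k=(q+ip)/\sqrt2$. Measure $q$ with Kraus operators $(2\pi m)^{-1/4}\exp[-(q-u)^2/4m]$, where $m\ge1$. Then measure $p$ in the same way, with outcome $v$, and let $z=(u+iv)/\sqrt2$.

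Averaged over outcomes,
$$\langle(b_k-z)^\dagger(b_k-z)\rangle=m+\frac1{8m}-\frac12\le m.$$
The averaged state is the original one after a centred Gaussian displacement of $b_k$ with mean square $1/4m$. By normal ordering, this changes the energy and $\langle(n_k-\rho)^2\rangle$ by at most $C\langle N_{k-1}+\rho\rangle/m\le C(\rho+e)/m$. In each conditional state,
$$\big||z|-\sqrt\rho\big|\le\langle(b_k-z)^\dagger(b_k-z)\rangle^{1/2}+\rho^{-1/2}\langle(n_k-\rho)^2\rangle^{1/2}.$$
Rotate the global phase of each conditional state to align $z$ with $\alpha_k$, which costs no energy, and average. The resulting state satisfies
$$\text{energy increase}\le\frac{C(\rho+e)}m,\qquad\langle(n_k-\rho)^2\rangle\le C(\rho+e),\qquad\langle\beta_k^\dagger\beta_k\rangle\le C\Big(m+\frac e\rho\Big).\tag{13}$$

*Energy of an end bond.* In a ground state on $\ell$ sites, let $S_k=\sum_{j\ge k}\langle h_j^\sigma\rangle$. For $2\le k<\ell$, form a trial state by keeping the first $k$ sites, applying (13) with $m=1$, and putting coherent states on the rest. By (12),
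$$S_k\le C(S_{k-1}-S_k)+C\rho(\ell-k).$$
Hence $S_k\le\frac{C}{1+C}S_{k-1}+\rho(\ell-k)$, as in the hole-filling method [11]. Iterating from $S_1\le C\rho(\ell-1)$ gives $S_{\ell-1}\le C'\rho$. The same holds at the left end.

*Gluing.* Take ground states of the two pieces obtained by cutting bond $i$. Apply (13) to their facing ends, with $e\le C'\rho$ and $m=\lambda^{-1/2}$. For a one-site piece use a coherent state. By (12), the total cost is at most $C\rho/m+C\lambda m\rho$, which proves (10).

Finally, cut all bonds of $Y$. Repeated use of (10) with $\lambda=1$ shows that the remaining Hamiltonian is at least $E(\sigma)-C\rho|Y|$. This is (11). ∎

In particular, every ground state of $H$ has $\langle(n_j-\rho)^2\rangle\le C\rho$, so $\rho$ is the filling to leading order.

### B. The harmonic limit

To each bond with non-zero label, attach three operators $y_a$ and one operator $r_j$:
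$$(y_a)_{a\in j}=\sqrt{\lambda_j/\rho}\,\big(\sqrt P\,\mathrm{sgn}(\theta_j)G_j,\ \sqrt A\,D_j,\ \sqrt B\,M_j\big),\qquad r_j=\sqrt{\lambda_j}\,\rho^{1/4}(x_j-\sigma_j).$$
Then $\lambda_jh_j^\sigma/\rho=\sum_{a\in j}y_a^2+r_j^2$.

Each $[y_a,y_b]$ is a combination of bilinears divided by $\rho$. Let $i\Omega_{ab}$ be its value at the amplitudes (5). On any fully labelled interval $\Lambda\subseteq\mathbb Z$, the matrix $\Omega_\Lambda$ is real, antisymmetric, banded, uniformly bounded and independent of $\rho$.

**Lemma 2.** *Take a sequence of pinned chains with $\rho\to\infty$, convergent $(U,V,T,P,\gamma)$, and a fixed weight $\lambda>0$ on a fixed bond. Suppose that, in every finite window, the chains eventually coincide with a fully labelled interval $\Lambda$, finite or infinite. Then in any ground states $\psi$,*
$$\rho^{-1}\langle\lambda_jh_j^\sigma\rangle\to\frac12\sum_{a\in j}|\Omega_\Lambda|_{aa},\qquad |\Omega|=(\Omega^\dagger\Omega)^{1/2}.\tag{14}$$

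*Proof.* Constants here may depend on $\lambda$. Let $\mathcal L\ge0$ be the Hamiltonian minus its ground energy, divided by $\rho$. We use the sum rule
$$\langle Z^\dagger\mathcal LZ\rangle+\langle Z\mathcal LZ^\dagger\rangle=\langle[Z^\dagger,[\mathcal L,Z]]\rangle.\tag{15}$$

*Step 1: moments.* Let $X,X'$ denote any of the $y_a,r_j$. Cutting the bond of $X$ and the weighted bond, Lemma 1 gives $X^2\le\mathcal L+C$, uniformly in $\lambda$. The operator $[X,[\mathcal L,X]]$ is $\rho^{-2}$ times a polynomial of degree two. Hence (6) and (15) give
$$\|X\psi\|\le C,\qquad\|X'X\psi\|^2\le\langle X(\mathcal L+C)X\rangle\le C.\tag{16}$$
Where $\sigma_jx_j\ge0$ we have $r_j^2\le\rho^{1/2}(|x_j|-1)^2$, and elsewhere $r_j^2\le C\rho^{-1/2}r_j^4$. So $\langle r_j^2\rangle\to0$, by (7) and (16).

For $\xi=\psi$ or $X\psi$, and $|k-l|\le2$, we claim that
$$\|(b_k^\dagger b_l-\bar\alpha_k\alpha_l)\xi\|=o(\rho).\tag{17}$$
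If $|k-l|\le1$, the operator is a bounded combination of $\rho^{1/2}y_a$ and $\rho^{3/4}r_j$, and (16) applies. For $l=k+2$, let $\delta=b_{k+2}-e^{i\theta_{k+1}}b_{k+1}$. The previous case gives $\|\delta^\dagger\delta\xi\|=o(\rho)$, so
$$\|b_k^\dagger\delta\xi\|^2\le\|(n_k+1)\xi\|\,\|\delta^\dagger\delta\xi\|=o(\rho^2).$$
This reduces (17) to neighbouring sites. The case $l=k-2$ is symmetric.

*Step 2: equations of motion.* For any $Z$,
$$[\mathcal L,Z]=\sum_X\big(2[X,Z]X+[X,[X,Z]]\big),\tag{18}$$
provided the terms not commuting with $Z$ lie in the labelled window. For finitely supported $f$, write $y(f)=\sum_af_ay_a$ and $\mathcal D=2i\Omega_\Lambda$. Take $Z=y(f)$ in (18) and act on $\psi$. The double commutators and the terms with $X=r_j$ tend to zero, because they involve bilinears with prefactor $O(\rho^{-5/4})$. By (17),
$$\|\mathcal Ly(f)\psi-y(\mathcal Df)\psi\|\to0.\tag{19}$$

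It suffices to prove (14) along subsequences for which all limits
$$\Gamma(f,g)=\lim\langle y(f)\psi,y(g)\psi\rangle$$
exist. The positive form $\Gamma$ has bounded entries, with imaginary part $\Omega_\Lambda/2$. Let $\mathcal K$ be the Hilbert space it defines.

By (19), $\mathcal D$ is symmetric and non-negative on $\mathcal K$. It is also bounded. Indeed, bandedness gives $\|\mathcal D^nf\|_\Gamma\le C_fC^n$, while for $n=2^k$ repeated Cauchy-Schwarz gives $\|\mathcal Df\|_\Gamma^n\le\|\mathcal D^nf\|_\Gamma\|f\|_\Gamma^{n-1}$.

*Step 3: there is no weight at zero frequency.* A vector $f$ is orthogonal to $\ker\mathcal D$ if
$$|\Gamma(g,f)|^2\le C\,\Gamma(g,\mathcal Dg)\quad\text{for all finitely supported }g.\tag{20}$$

First take $Q=\rho^{-1/2}\sum_{k\le j}n_k$, which commutes with every bond term except that of $j$. Since $[K_j,n_j]=-iI_j$, Eqs. (17) and (18) show that $\mathcal LQ\psi$ is a non-zero constant times $\rho^{-1/2}G_j\psi$, up to $o(1)$. Also $\langle Q\mathcal LQ\rangle\le C$ by (15). Cauchy-Schwarz for the form $\mathcal L$ now proves (20) for $y(f)=\rho^{-1/2}G_j$.

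Next put $d_k=(n_k-\rho)/\sqrt\rho$, which is a combination of the $y_a$. Eqs. (17) and (18) give
$$\rho^{-1/2}b_k^\dagger\mathcal Lb_k\psi=y(f_k)\psi+o(1).$$
Up to multiples of $\rho^{-1/2}G_{k-1}$ and $\rho^{-1/2}G_k$,
$$y(f_k)=-2\sum_{j\ni k}\lambda_j\big[(A+B)d_k+(B-A)d_{k'}\big],\tag{21}$$
where $k'$ is the other end of bond $j$. Eq. (15) gives $\langle b_k^\dagger\mathcal Lb_k\rangle\le C$. For $\xi=y(g)\psi$ and $\zeta=\rho^{-1/2}b_k\xi$,
$$\langle\zeta,\mathcal L\zeta\rangle=\rho^{-1}\langle n_k\xi,\mathcal L\xi\rangle+\rho^{-1}\langle\xi,b_k^\dagger[\mathcal L,b_k]\xi\rangle\to\Gamma(g,\mathcal Dg).$$
Here the first term converges by (17) and (19), and the second is $O(\rho^{-1/2})$ by (16) and (18). Cauchy-Schwarz applied to $\langle\zeta,\mathcal Lb_k\psi\rangle$ proves (20) for $f_k$.

Let $v_k$ be the projection of $d_k$ onto $\ker\mathcal D$. These vectors are uniformly bounded, and the projection of (21) vanishes. Therefore
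$$\sup_k\|v_k\|\le\frac{|A-B|}{A+B}\sup_k\|v_k\|,$$
so all $v_k$ are zero. The $G_j$ and $d_k$ span a dense subspace of $\mathcal K$, and thus $\ker\mathcal D=0$.

*Step 4: the covariance.* Let $e_a$ be a coordinate vector and $n$ an odd integer. The matrix $\mathcal D^n$ is imaginary, while $\Gamma(e_a,\mathcal D^ne_a)$ is real. Only the imaginary part of $\Gamma$ contributes, so
$$\Gamma(e_a,\mathcal D^ne_a)=\tfrac14(\mathcal D^{n+1})_{aa}.$$
Polynomial approximation gives $\Gamma(e_a,\phi(\mathcal D)e_a)=\frac14(\mathcal D\phi(\mathcal D))_{aa}$ for all continuous odd $\phi$. The left side uses the spectral calculus on $\mathcal K$ and the right side that on $\ell^2$. Let $\phi$ tend boundedly to the sign function. By Step 3, $\Gamma(e_a,e_a)=\frac12|\Omega_\Lambda|_{aa}$, which proves (14). ∎

### C. The energy of walls

For a fixed finite interval, Lemma 2 gives $E_\Lambda(\sigma)/\rho\to\mathcal E_\Lambda(\sigma)=\frac12\mathrm{tr}|\Omega_\Lambda|$. A wall acts on the oscillators like a magnetic field, and the next lemma is a quantitative form of bosonic diamagnetism [12].

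**Lemma 3.** *There is $\Delta>0$, independent of $\Lambda$, such that a fully labelled interval with unit weights and $w$ walls has $\mathcal E_\Lambda(\sigma)\ge\mathcal E_\Lambda(+)+2\Delta w$. Here $+$ is the constant labelling.*

*Proof.* Direct calculation gives
$$[G_j,G_{j+1}]=b_j^\dagger b_{j+2}-b_{j+2}^\dagger b_j-it(I_j+I_{j+1}).$$
At the amplitudes (5) this equals $2i\rho(\gamma-t)(\sin\theta_j+\sin\theta_{j+1})$, which is non-zero only at a wall. The values of $[\mathrm{sgn}(\theta_j)G_j,n_k]$ do not depend on $\sigma$. Listing the $G$ components first,
$$i\Omega_\Lambda=\begin{pmatrix}\Phi&S\\S^\dagger&0\end{pmatrix},\qquad\mathrm{tr}\,\Phi^2=32P^2(\gamma-t)^2\sin^2\theta\;w,$$
with $S$ independent of $\sigma$. In particular, $\mathcal E_\Lambda(+)=\mathrm{tr}|S^\dagger|$.

Write $S=|S^\dagger|W$ with $WW^\dagger=1$. Choose $\epsilon>0$ so that $\epsilon\|\Phi\|\le1$ and $\epsilon\|S\|\le\frac14$ for all $\Lambda$ and $\sigma$. The matrix
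$$\Xi=\begin{pmatrix}1&0\\0&W^\dagger\end{pmatrix}\begin{pmatrix}\epsilon\Phi&\sqrt{1-\epsilon^2\Phi^2}\\\sqrt{1-\epsilon^2\Phi^2}&-\epsilon\Phi\end{pmatrix}\begin{pmatrix}1&0\\0&W\end{pmatrix}$$
has norm at most one. Using $\sqrt{1-s}\ge1-s$ on $[0,1]$,
$$\mathrm{tr}|\Omega_\Lambda|\ge\mathrm{tr}(i\Omega_\Lambda\Xi)=\epsilon\,\mathrm{tr}\,\Phi^2+2\,\mathrm{tr}\big(|S^\dagger|\sqrt{1-\epsilon^2\Phi^2}\big)\ge2\,\mathrm{tr}|S^\dagger|+\frac\epsilon2\mathrm{tr}\,\Phi^2.$$
The claim follows from (4). ∎

We now transfer this bound to chains of arbitrary length at finite $\rho$. A *defect* is a pair of bonds at distance two or three with opposite non-zero labels.

**Proposition 4.** *There is $R$ such that, for all large $\rho$ and all $L$, the following holds. If the non-zero labels of $\sigma$ form $k$ defects at mutual distances greater than $R$, then*
$$E(\sigma)\ge E+k\Delta\rho.$$

*Proof.* By induction, it suffices to lower the energy by $\Delta\rho$ while erasing one defect and possibly reversing all labels to its right. Suppose this fails along a sequence with $R,\rho\to\infty$. Place the defect at the origin.

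An unlabelled bond $j$ can be given one of the labels $\pm1$ at cost at most $C\rho^{1/2}$. To see this, use the trial vectors $\chi_\pm(x_j)\psi$, where $\psi$ is a ground state. Their total localisation error is at most $C$, by (8), (9) and (11). On the support of $\chi_\pm$,
$$|x\mp1|\le3\big||x|-1\big|,\tag{22}$$
so their total pinning energy is at most $C\rho^{1/2}$, by (7).

Label in this way all bonds within distance $\min(R/2,\rho^{1/4})$ of the origin, at cost $o(\rho)$. Along a subsequence, the chains converge as in Lemma 2 to a labelled interval $\Lambda$ with at least one wall. We show that relabelling gains at least $2\Delta\rho-o(\rho)$.

*Infinitely many walls.* Take a finite $\Lambda'\subset\Lambda$ with $w$ walls. Cut it out, make its labels constant and glue it back. By Lemmas 1–3 the gain is at least $(2\Delta w-2C-o(1))\rho$, which suffices for large $w$.

*Finitely many walls.* Remove the walls one at a time, each time passing from $\sigma$ to the labelling $\tilde\sigma$ that is reversed on all bonds $j\ge i$. Give bond $i$ weight $\lambda$, and set
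$$g(\lambda)=\frac{E(\sigma;\lambda)-E(\tilde\sigma;\lambda)}{\rho}.$$
At $\lambda=0$ the right piece decouples and can be complex conjugated on its own, so $g(0)=0$. By (10), $|g(\lambda_0)|\le C\sqrt{\lambda_0}$ for any $\lambda_0>0$.

Both energies are concave in $\lambda$. Their derivatives are, almost everywhere, the ground-state expectations of the term on bond $i$. Lemma 2 and dominated convergence therefore give
$$g(1)-g(\lambda_0)\to\int_{\lambda_0}^1\frac{d\lambda}{2\lambda}\sum_{a\in i}\big(|\Omega_\Lambda(\sigma,\lambda)|_{aa}-|\Omega_\Lambda(\tilde\sigma,\lambda)|_{aa}\big).$$

The same statements hold for the function $g_{\Lambda'}$ of a fixed finite subchain $\Lambda'$ containing all the walls. Moreover $|\Omega_{\Lambda'}|_{aa}\to|\Omega_\Lambda|_{aa}$ as $\Lambda'\uparrow\Lambda$, by bandedness and polynomial approximation of the absolute value. Since $\lambda_0$ is arbitrary,
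$$\lim_{\Lambda'\uparrow\Lambda}\ \limsup_{\rho\to\infty}|g(1)-g_{\Lambda'}(1)|=0.$$
Summed over the finitely many reversals, the limits of $g_{\Lambda'}(1)$ telescope to $\mathcal E_{\Lambda'}(\sigma)-\mathcal E_{\Lambda'}(+)\ge2\Delta$. This gives the stated gain.

In both cases, finish by erasing the labels in the window. The defect has been removed with net gain at least $2\Delta\rho-o(\rho)$, a contradiction. ∎

## IV. Characterisation of phases

A finite chain always has a real ground state, in which every current has zero mean. We therefore define *twisted order* by requiring $\langle x_ix_j\rangle$ to stay above a positive constant at all large separations, uniformly in $L$.

A product state with real coefficients has $\langle x_ix_j\rangle=0$ for $|i-j|\ge2$. It can nevertheless reproduce the twist locally. Put the coherent state $|\sqrt\rho\rangle$ on odd sites, and the normalised sum of $|\sqrt\rho e^{i\theta}\rangle$ and $|\sqrt\rho e^{-i\theta}\rangle$ on even sites. This real state has $\langle h_j\rangle=O(\rho)$. Up to exponentially small terms, its two-site order parameters are
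$$\langle n\rangle=(\rho,\rho),\qquad\langle b\rangle=\sqrt\rho\,(1,\cos\theta),\qquad\langle b^2\rangle=\rho\,(1,\cos2\theta).$$

For $\cos2\theta<0$, this is the pattern called the intermediate staggered superfluid in Ref. [5]. Such a pattern can thus arise from superposing the two twists independently on every second site. Lühmann noted a related amplitude modulation in real DMRG states [4]. Table I shows that the current correlation separates the two situations.

**Table I.** Leading behaviour at large filling, for $|i-j|\ge2$.

| State | $\langle b_j^\dagger b_{j+1}\rangle/\rho$ | $\langle b_j^{\dagger2}b_{j+1}^2\rangle/\rho^2$ | $\langle x_ix_j\rangle$ |
|---|---|---|---|
| Real staggered product state above | $\cos\theta$ | $\cos2\theta$ | $0$ |
| Twisted, real | $\cos\theta$ | $\cos2\theta$ | $1$ |
| Twisted, symmetry broken | $e^{\pm i(-1)^j\theta}$ | $e^{\pm2i(-1)^j\theta}$ | $1$ |

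## V. Ground state phase diagram

**Theorem.** *For every compact subset of the region (4), there are $\rho_0,C,\kappa>0$ with the following property. For all $\rho\ge\rho_0$ and all $L$, every ground state of $H$ satisfies*
$$\left|\frac{(-1)^{i+j}\langle I_iI_j\rangle}{4\rho^2\sin^2\theta}-1\right|\le C\rho^{-\kappa}\qquad\text{for all }|i-j|\ge2.\tag{23}$$

### A. Proof of long-range order

Let $\mathcal L=(H-E)/\rho$. Choose bonds $i=j_1<\dots<j_\ell=j$ with gaps of two or three. The operators $z_k=x_{j_k}$ commute. Let $s_k=\pm1$ be the sign of $z_k$, with the value $+1$ at zero. Let $1-w_k$ project onto the subspace where $z_k,z_{k+1}$ are both at least $\frac12$ or both at most $-\frac12$.

*Step 1: an operator inequality.* For every $Y\subseteq\{1,\dots,\ell-1\}$,
$$\mathcal L\ge c\sum_{k\in Y}w_k-C|Y|\rho^{-1/2}.\tag{24}$$
By splitting $Y$ into a bounded number of residue classes and averaging, we may assume that its pairs $(j_k,j_{k+1})$ are more than $R$ apart.

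For an assignment $\eta$ of signs to the bonds in these pairs, let $\chi_\eta=\prod_k\chi_{\eta_k}(z_k)$. Let $n(\eta)$ count the pairs with opposite signs, and apply Proposition 4 with those pairs pinned. By (22), (7) and (11), their pinning terms are bounded on the range of $\chi_\eta$ by $H-E+C|Y|\rho^{1/2}$. Thus
$$2\chi_\eta\mathcal L\chi_\eta\ge\big(\Delta n(\eta)-C|Y|\rho^{-1/2}\big)\chi_\eta^2.$$
Only the factors of $\chi_\eta$ that overlap a given bond contribute to its localisation error. So (6), (8), (9) and (11) give
$$\sum_\eta\chi_\eta\mathcal L\chi_\eta\le2\mathcal L+C|Y|/\rho.$$
Together these control the part of $w_k$ where $z_k,z_{k+1}$ have opposite signs and moduli at least $\frac12$. For the remaining part, the projector onto $|z_k|<\frac12$ is at most $4(|z_k|-1)^2$, and (7) and (11) apply. This proves (24).

*Step 2: one time step.* Let $\Pi$ and $\Pi'$ be projectors that each prescribe some of the $s_k$. A *temporal disagreement* is an index to which they give opposite signs. A *spatial disagreement* is a neighbouring pair to which $\Pi'$ gives opposite signs. We find $\kappa>0$ and $\tau=O(\log\rho)$ such that $r$ disagreements imply
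$$\|\Pi'e^{-\tau\mathcal L}\Pi\|\le(2\rho^{-\kappa})^r.\tag{25}$$

We use Davies' method of exponential weights [13]. Let $a=\kappa\log\rho$. Take smooth functions $0\le v_\pm\le1$, with $v_s(z)=1$ for $sz\ge0$ and $v_s(z)=0$ for $sz\le-\frac12$. Build two operators $F^0,F^1$ as follows.

- If $s_k$ changes from $-s$ in $\Pi$ to $s$ in $\Pi'$, add $a[1-v_{-s}(z_k)]$ to $F^0$ and $av_s(z_k)$ to $F^1$.
- If $\Pi'$ prescribes $(s_k,s_{k+1})=(s,-s)$, add $av_s(z_k)v_{-s}(z_{k+1})$ to $F^1$.

Then $F^0\Pi=0$ and $F^1\Pi'=ar\Pi'$. Also $F^1-F^0\le3a\sum_{k\in Y}w_k$ for some $Y$ with $|Y|\le r$.

Let $F(u)$ interpolate linearly from $F^0$ to $F^1$ over $0\le u\le\tau=6a/c$. By (24),
$$F'(u)\le\tfrac12\mathcal L+Cr\rho^{-1/2}.$$
The Hermitian part of $e^F\mathcal Le^{-F}$ is $\cosh(\mathrm{ad}_F)\mathcal L$. Only $O(r)$ bond terms fail to commute with $F$, and each meets a bounded number of its summands. Expanding the hyperbolic cosine and using (6), (8) and (11),
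$$\cosh(\mathrm{ad}_F)\mathcal L\ge\mathcal L-Ce^{Ca}\big(r/\rho+\mathcal L/\rho^2\big)\ge\tfrac12\mathcal L-Cr\rho^{-1/2}.$$
In the last step we chose $\kappa\le\frac12$ so small that $e^{Ca}\le\rho^{1/2}$.

It follows that $\xi(u)=e^{F(u)}e^{-u\mathcal L}\xi$ obeys $\frac{d}{du}\|\xi(u)\|^2\le Cr\rho^{-1/2}\|\xi(u)\|^2$. This calculation takes place in finite-dimensional sectors of fixed total atom number. Hence $\|e^{F^1}e^{-\tau\mathcal L}e^{-F^0}\|\le2^r$ for large $\rho$, which gives (25).

*Step 3: contours.* We adapt the space-time Peierls argument [14] to complex weights. For a sign configuration $s$ on $\{1,\dots,\ell\}\times\{-n,\dots,n\}$, let $\Pi_l$ prescribe its row $l$. With $\psi$ the ground state, set
$$\nu(s)=\langle\psi|\Pi_ne^{-\tau\mathcal L}\Pi_{n-1}\cdots e^{-\tau\mathcal L}\Pi_{-n}e^{-\tau\mathcal L}|\psi\rangle.$$
Since $\mathcal L\psi=0$, these weights sum to one, and $\sum_s\nu(s)s(1,0)s(\ell,0)=\langle s_1s_\ell\rangle$.

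A *contour* is a connected component of the dual edges that separate opposite signs. Call it *odd* if it crosses row zero an odd number of times. Then $s(1,0)s(\ell,0)$ is a product of one factor $(1-2)$ for each odd contour. Expanding the product,
$$\langle s_1s_\ell\rangle=\sum_{\mathcal G}(-2)^{\#\mathcal G}\,\nu(\text{every member of }\mathcal G\text{ is a contour}),\tag{26}$$
where $\mathcal G$ runs over sets of odd contours.

Suppose $\mathcal G$ has $r$ edges in total. The event in (26) depends on at most $6r$ signs, so it is a disjoint union of at most $64^r$ prescriptions of them. For each prescription, sum over all other signs *before* taking absolute values. This leaves one projector per row, with at least $r$ disagreements in total. By (25), the event has weight of modulus at most $(128\rho^{-\kappa})^r$.

A contour that avoids the boundary of the rectangle has even degree at every vertex, so it is not odd. An odd contour with $r<n$ edges must therefore cross row zero within distance $r$ of one of its ends. There are at most $C^r$ such contours. For $r\ge n$ there are at most $\ell C^r$. Letting $n\to\infty$ at fixed $\ell$,
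$$|\langle s_1s_\ell\rangle-1|\le\exp\Big(2\sum_{r\ge1}(C\rho^{-\kappa})^r\Big)-1\le C'\rho^{-\kappa}.$$
Finally, $\|(z_k-s_k)\psi\|^2\le C/\rho$ by (7) and (11). This proves (23). ∎

### B. Broken symmetry and the twisting threshold

The construction of Horsch and von der Linden [15] turns (23) into states that break time reversal. Take a real ground state $\psi$, let $O=\frac1{L-1}\sum_jx_j$, and normalise $\psi_\pm\propto(1\pm O)\psi$. By (15), their energy exceeds $E$ by at most $C/L$.

Imaginary Hermitian operators have zero mean in $\psi$, so
$$\langle x_j\rangle_\pm=\pm\frac{2\,\mathrm{Re}\langle x_jO\rangle}{1+\langle O^2\rangle}=\pm1+O(\rho^{-\kappa}+L^{-1}).$$
With (7) and (11), this gives $\|(x_j\mp1)\psi_\pm\|\to0$ and $\|(K_j-2\rho\gamma)\psi_\pm\|\le C\sqrt\rho$. Hence, as $\rho,L\to\infty$ at any relative rate, and uniformly in $j$,
$$\frac{\langle b_j^\dagger b_{j+1}\rangle_\pm}{\rho}=e^{\pm i(-1)^j\theta}+o(1),\qquad\frac{\langle b_j^{\dagger2}b_{j+1}^2\rangle_\pm}{\rho^2}=e^{\pm2i(-1)^j\theta}+o(1).$$

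The threshold $|\gamma|=1$ is sharp for currents of order $\rho$. If $P,A,B>0$ and $|\gamma|\ge1$ is fixed, every ground state obeys
$$\frac1{L-1}\sum_j\langle I_j^2\rangle\le C\rho^{3/2}.\tag{27}$$
To prove this, note that $K_j$ and $N_j$ commute, with joint spectrum in the cone $|K|\le N$. On this cone, the strictly convex function $f=PG^2+BM^2$ has its minimum $f_*$ at a point with $|K_*|=N_*\le C\rho$, and
$$f\ge f_*+c\big[(K-K_*)^2+(N-N_*)^2\big].$$
Coherent states of density $N_*/2$, with phase differences $0$ or $\pi$, have energy at most $f_*+C\rho$ per bond. The bracket therefore has bond average at most $C\rho$. Eq. (27) follows from $I^2\le N^2-K^2+2N$ and Cauchy-Schwarz.

### C. Parameter regimes

*Pair tunnelling alone.* For $V=T=0$, condition (4) reads
$$0<P<U/4,\qquad0<|J|<4P\rho,\qquad\rho=\frac{\mu+U/2+2P}{U-4P}.$$
This includes the ratio $P/U=0.12$ at which Ref. [5] resolves its staggered phases. The contact-interaction line of Ref. [4] is $V=4P$, $T=0$ in our notation, and it too is covered for $0<P<U/4$.

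*Weak pair tunnelling.* Ref. [5] inferred that its staggered phases require $|P|>|T|$, contrary to the dipolar hierarchy $V>T>P$. Twisted order has no such restriction. For example, $(V,T,P)=(0.3,0.05,0.01)U$ gives $A=0.055U$ and $B=0.1325U$. The theorem then applies at large $\rho$ for each fixed $J/(U\rho)\in(0.06,0.14)$.

*The excluded case.* The equality $\gamma=t$ means $J+T=0$, and it cannot be admitted in general. For $J=T=0$, each parity $(-1)^{n_j}$ is conserved. Ground states with definite parities then have $\langle I_iI_j\rangle=0$ on disjoint bonds.

*End sites.* Suppose the end sites carry their full on-site energy. The initial bound in Lemma 1 becomes $S_1\le C\rho^2+C\rho\ell$, and the iteration absorbs the extra term once $\ell\ge C\log\rho$. Restricting the window in Proposition 4 to radius at most $\log\rho$, the same proof gives (23) for bonds at least $C'\log\rho$ from the ends.

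## VI. Conclusions

We have proved that the non-standard Bose-Hubbard chain has long-range twisted order at large filling throughout the region (4), with
$$\cos\theta=\frac{J+T-2T\rho}{4P\rho}.$$
The result holds for every ground state and every chain length, without truncating the occupation numbers. In this regime it establishes the order seen numerically in Ref. [4] and anticipated in Ref. [5]. The mechanism is the commutator of neighbouring bond fluctuations, which vanishes to leading order for alternating twists and otherwise raises the zero-point energy.

The threshold $\rho_0$ comes from a compactness argument and is not explicit, so the theorem does not certify the small fillings of those calculations. We have not proved algebraic decay of $\langle b_i^\dagger b_j\rangle$, nor treated phases with a staggered density.
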